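# Hotelling's Linear City with Any Number of Firms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the location-then-price game of Hotelling in the form given by d'Aspremont, Gabszewicz and Thisse: consumers are uniform on a segment, transport costs are quadratic, and $n$ firms choose first locations and then prices. The game has been solved analytically for $n\le3$ and numerically for $n\le9$. We prove that, for every $n$, it has exactly one pure subgame perfect equilibrium outcome, up to relabeling the firms. The proof reduces all price responses on either side of a firm to two numbers, which makes every estimate independent of $n$. The equilibrium is symmetric. Its spacing and prices approach those of Salop's circle exponentially fast with a firm's rank from the boundary, while the end firms keep a price premium of more than 60%. Total transport cost is within a factor $1+O(1/n)$ of the social optimum.

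## 1. Introduction

Competing firms often commit to a position long before they set a price. Fuel stations choose sites along a highway, carriers choose departure times, and manufacturers choose where a product lies on a scale of attributes. A firm that moves toward a rival gains customers but provokes lower prices. With many firms, this response spreads through the whole market, because each rival's price affects its own neighbors.

The standard model of this trade-off is the linear city of Hotelling (1929) with the quadratic transport costs of d'Aspremont et al. (1979). Two firms locate at the endpoints. Brenner (2005) solved the three-firm game and computed equilibria for up to nine firms. To our knowledge, neither existence nor uniqueness has been proved for general $n$.

There are three obstacles. Each payoff depends on all $n$ locations through the price equilibrium. The boundary removes the symmetry that supplies an explicit candidate on a circle. Finally, a firm's profit vanishes at every rival's location, so payoffs are not quasiconcave and a firm may gain by jumping over its rivals. Our contributions are as follows.

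*Methodology.* We summarize the market on each side of a firm by two numbers that obey a simple recursion. Profit is then log-concave between two rivals under a mild condition, and the first-order conditions involve only ratios of adjacent distances.

*Existence and uniqueness.* We prove that the game has exactly one pure equilibrium outcome for every $n$. Uniqueness holds among all profiles, symmetric or not, and the existence proof covers all deviations, including jumps.

*Market structure.* We show that the boundary distorts spacing and prices only for the few firms near it. The equal spacing usually assumed in many-firm models therefore emerges in the middle of a linear market.

**Organization of the paper.** Section 2 discusses related work. Section 3 presents the model, the main theorem and the reduction. Section 4 gives the four steps that lead to the theorem, Section 5 describes the equilibrium, and Section 6 concludes. The proofs are in the E-Companion.

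**Notation.** The reflection of a profile is its image under $x\mapsto1-x$, with firms renumbered from left to right. A prime marks a quantity computed from the right and never denotes a derivative. Decimal bounds are exact inequalities, rounded in the safe direction.

## 2. Literature Review

Three lines of work are relevant: duopoly on a line, oligopoly on a circle, and oligopoly on a line.

For duopoly, d'Aspremont et al. (1979) showed that pure price equilibria can fail to exist with linear transport costs, and that quadratic costs restore existence. Osborne and Pitchik (1987) studied mixed prices under linear costs, and Anderson et al. (1997) treated nonuniform densities. Caplin and Nalebuff (1991) gave general existence results for the price stage.

For many firms, Salop (1979) placed the firms at equal distances on a circle. Economides (1989) obtained this pattern as an equilibrium under quadratic costs, and Vogel (2008) analyzed location choice on the circle by firms with different production costs. These models have no boundary.

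On a line with fixed prices, equilibria are described by Eaton and Lipsey (1975); see Fournier and Scarsini (2019) for networks. With price competition, Neven (1987) studied sequential entry, and Economides (1993) found that simultaneous location equilibria fail to exist in a model with linear costs. The closest work is Brenner (2005), who studies our game and finds interior end locations and U-shaped prices for $3\le n\le9$. We treat all $n$ at once and prove uniqueness.

## 3. Location and Price Competition

### 3.1. Problem Setting

A unit mass of consumers is uniform on $[0,1]$. Firms simultaneously choose locations $x_i\in[0,1]$, observe them, and simultaneously choose prices $p_i\ge0$. The consumer at $y$ buys one unit from a firm minimizing $p_i+(y-x_i)^2$, with ties split equally. Production is free. An *equilibrium* is a subgame perfect equilibrium in pure strategies, and its *outcome* consists of the locations and prices on the path of play. Since $n=2$ is classical, we take $n\ge3$.

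**Theorem 1.** *For every $n\ge3$, an equilibrium exists and its outcome is unique up to relabeling. The locations are distinct, lie in $(0,1)$, and are symmetric about $1/2$.*

For $x_1<\dots<x_n$, let $d_j=x_{j+1}-x_j$ be the length of *gap* $j$. Firms $2,\dots,n-1$ and gaps $2,\dots,n-2$ are called *inner*. The intervals $[0,x_1)$ and $(x_n,1]$ are the *hinterlands*. Put $P_i=p_i/2$, and let $\sigma_i$ be the sum of $1/d_j$ over the gaps adjacent to firm $i$. When all firms sell, their markets are the Laguerre cells $[\beta_{i-1},\beta_i]$, where $\beta_0=0$, $\beta_n=1$ and
$$\beta_j=\frac{x_j+x_{j+1}}2+\frac{P_{j+1}-P_j}{d_j}.$$
The following facts are standard (cf. Neven 1987, Brenner 2005).

**Lemma 1.** *Every price subgame has a pure equilibrium. In any such equilibrium, a firm earns zero if it shares its location and earns a positive profit otherwise. For distinct locations the equilibrium is unique and is characterized by $\beta_i-\beta_{i-1}=\sigma_iP_i$ for all $i$.*

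Equilibrium locations are therefore distinct. We work with the half-profit $\Pi_i=\sigma_iP_i^2$.

### 3.2. A Two-Sided Reduction

**Definition 1 (Summaries).** For $H,K\ge0$ and $a>0$, let
$$\mathcal T_a(H,K)=\Big(\frac a2+\rho\Big(H+\frac a2\Big),\ \frac{2-\rho}{a}\Big),\qquad \rho=\frac1{2+Ka}.\tag{1}$$
Set $(H_0,K_0)=(x_1,0)$ and $(H_j,K_j)=\mathcal T_{d_j}(H_{j-1},K_{j-1})$. The *left summary* of firm $i$ is $(H,K)=(H_{i-1},K_{i-1})$. Its *right summary* $(H',K')$ is the pair with index $n-i$ in the reflected profile. Its *outer summaries* are the left summary of its left neighbor and the right summary of its right neighbor, where these exist.

**Proposition 1.** *For distinct locations, $P_i=(H+H')/(K+K')$.*

Thus a firm that moves between fixed neighbors sees the rest of the market only through its outer summaries.

**Lemma 2.** *If each outer summary $(H,K)$ satisfies $HK\le5/2$, then a firm's profit is log-concave in its location between its two neighbors, or between its only neighbor and the boundary.*

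### 3.3. Stationary Profiles

A profile is determined by the ratios
$$h=\frac{x_1}{d_1},\qquad h'=\frac{1-x_n}{d_{n-1}},\qquad r_i=\frac{d_i}{d_{i-1}}\quad(2\le i\le n-1).$$
Let $t_i=\log r_i$. For gap $j$, put $\rho_j=1/(2+K_{j-1}d_j)$ and
$$e_j=1-2\rho_j,\quad k_j=\frac{3+e_j}2,\quad \eta_j=\frac{H_j}{d_j},\quad w_j=H_jK_j=k_j\eta_j,\quad z_j=(1-e_j)^2(w_{j-1}-1),$$
with $w_0=0$. Then $e_1=0$, $z_1=-1$ and $w_1=\frac98+\frac34h$. For $j\ge2$, (1) gives $e_j=E(e_{j-1},r_j)$ and $w_j=\Phi(e_j,w_{j-1})$, where
$$E(e,r)=\frac{(3+e)r}{4+(3+e)r},\qquad \Phi(e,w)=\frac{9-e^2}8+\frac{(3+e)(1-e)^2}{8e}\,w.\tag{2}$$
The function $E$ increases in both arguments, and $\Phi$ decreases in $e$ and increases in $w$.

When firm $i$ is fixed, we write $r=r_i$ and $t=t_i$. The symbols $e,k,\eta,w,z$ then refer to gap $i-1$, and their primed versions refer to gap $n-i$ of the reflected profile. For an inner firm, define
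$$Q=\frac{\eta+\eta'r}{kr+k'},\qquad \lambda=\frac1{Q(r+1/r)},\qquad M=3-\frac{er+e'}{1+r}+e^2+e'^2,$$
$$F_i=M\tanh t+e^2-e'^2-\lambda(z-z').\tag{3}$$
For the end firms, define
$$\chi(e,w)=\frac{20e-3-9e^2+(7-3/e)(1-e)^2w}{4(3-e+2e^2)}.$$

**Proposition 2.** *For an inner firm, $\partial\Pi_i/\partial x_i$ has the sign of $F_i$. The derivative $\partial\Pi_1/\partial x_1$ has the sign of $\chi-h$, where $\chi$ is evaluated at $(e_{n-1},w_{n-2})$ of the reflected profile.*

Call a profile *stationary* if all $F_i$ vanish and $h=\max\{\chi,0\}$ holds for both the profile and its reflection. Every equilibrium profile is stationary.

**Example 1 (Three Firms).** If $n=3$, then $F_2=3\tanh t_2$, so $r_2=1$. Hence $e_2=3/7$ and $h=h'=1/3$. The only stationary profile is $(1/8,1/2,7/8)$, as found by Brenner (2005).

## 4. Existence and Uniqueness

### 4.1. Uniqueness

We first rule out clusters of firms and other irregular patterns. Let $\mathcal B(\underline r,R)$ be the set of profiles with
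$$h,h'\in[\tfrac13,\tfrac35],\qquad r_2,\ 1/r_{n-1}\in[\underline r,1],\qquad r_i\in[1/R,R]\quad(3\le i\le n-2).$$

**Proposition 3.** *For $n\ge4$, every stationary profile lies in $\mathcal B(0.72,1.16)$.*

On this set, each first-order condition responds more strongly to the firm's own ratio than to all the others together.

**Proposition 4.** *For $n\ge4$, there is at most one stationary profile.*

### 4.2. Existence

**Proposition 5.** *For $n\ge4$, there is a symmetric stationary profile with $h\in[0.44,0.47]$, $r_2\in[0.75,0.78]$, and $0.712\le d_j/d_1\le0.915$ for every inner gap.*

The last bound does not deteriorate with $n$. This matters because profits scale with the cube of the local spacing, so a slow drift in the gaps could make a long jump profitable.

**Proposition 6.** *At the profiles of Example 1 and Proposition 5, no firm gains by moving to another point of $[0,1]$.*

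Lemma 1, Example 1 and Propositions 2–6 together prove Theorem 1.

## 5. Structure of the Equilibrium

On a circle with spacing $d$, the equilibrium price is $d^2$. The next result compares the line with this benchmark. Let $\bar d=d_{\lfloor n/2\rfloor}$ and $m(i)=\min\{i,n+1-i\}$.

**Theorem 2.** *There are constants $C$ and $\theta\in(0,1)$ such that, for every $n\ge4$, the equilibrium satisfies*
$$|d_j/\bar d-1|\le C\theta^{m(j)},\qquad |p_i/\bar d^{\,2}-1|\le C\theta^{m(i)},\qquad |1/\bar d-n|\le C.$$
*Moreover, $p_1=p_n>1.6\,\bar d^{\,2}$, and total transport cost is at most $1+C/n$ times its minimum $1/(12n^2)$.*

An end firm faces competition on one side only, and its price premium persists however many firms there are. Its influence on the others decays geometrically, so the relative efficiency loss vanishes as $n$ grows.

## 6. Conclusion

The quadratic linear city has a unique pure equilibrium outcome for every number of firms, and away from the boundary this outcome agrees with the circular model. Our analysis is limited to pure strategies, identical firms and uniform demand. With a nonuniform density, profits need not be comparable across the market, and it remains to be determined when jumps destroy existence.

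---

# E-Companion

## EC.1. Proofs for Section 3

### EC.1.1. Proof of Lemma 1

A firm alone at its location sells to nearby consumers at a small positive price, so it earns a positive profit. If one of several firms at the same location earned a positive profit, the least profitable of them would gain by undercutting it slightly.

For distinct locations all firms therefore sell, and the first-order conditions are $\beta_i-\beta_{i-1}=\sigma_iP_i$. Equivalently,
$$2\sigma_iP_i-P_{i-1}/d_{i-1}-P_{i+1}/d_i=v_i,$$
where $v_i>0$ is the demand at equal prices and missing terms are omitted. The matrix is strictly diagonally dominant with nonpositive off-diagonal entries, so the solution is unique and positive. At this solution the $\beta_i$ increase, so they are the true market boundaries. Demand is the positive part of a concave function of the firm's own price. Profit is thus log-concave where positive, and the first-order conditions suffice.

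If some locations coincide, fix their prices at zero and solve the same equations for the other locations. Every location again has a nondegenerate market, and the same argument applies. ∎

### EC.1.2. Proof of Proposition 1

We claim that $x_i-\beta_{i-1}-P_i/d_{i-1}=H_{i-1}-K_{i-1}P_i$, with $1/d_0=0$. This is clear for $i=1$. Given the claim for $i$, and writing $a=d_i$, the price condition of firm $i$ becomes
$$P_i=\rho_i\big(a(H_{i-1}+a/2)+P_{i+1}\big).$$
Substituting into $x_{i+1}-\beta_i-P_{i+1}/a=a/2+(P_i-2P_{i+1})/a$ proves the claim for $i+1$. Adding the claim to its reflection gives $0=H+H'-(K+K')P_i$. ∎

### EC.1.3. Proof of Lemma 2

Let $(H,K)=\mathcal T_a(H^\circ,K^\circ)$, $w^\circ=H^\circ K^\circ$ and $e=1-2\rho$. Differentiating (1) in $a$ gives
$$\rho_a=-\frac{\rho e}a,\quad \rho_{aa}=\frac{2\rho e^2}{a^2},\quad H_a=\frac12-\rho^2(w^\circ-1),\quad K_a=-\frac{3+e^2}{2a^2}.\tag{EC.1}$$
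We have $\rho e\le1/8$ and $\rho^2e\le1/27$. Hence $H_{aa}=2\rho^2e(w^\circ-1)/a\le1/(9a)$.

Consider a firm at distances $a$ and $b=L-a$ from its neighbors. Then $\Pi=LabN^2/S^2$, where $N=H+H'\ge L/2$ and $S=2L-\rho b-\rho'a\ge3L/2$. Differentiate in $a$ with $L$ fixed, and put $u=a^{-2}+b^{-2}$. By (EC.1),
$$\frac{2N_{aa}}N\le\frac{4u}9,\qquad -S_{aa}\le\frac{Lu}4,\qquad |S_a|=\Big|\rho\Big(1+\frac{eb}a\Big)-\rho'\Big(1+\frac{e'a}b\Big)\Big|\le\frac L{2\min\{a,b\}}.$$
Therefore $(\log\Pi)_{aa}\le(-1+\frac49+\frac13+\frac29)u=0$.

An end firm at distance $a$ from a neighbor at $x$ has $\Pi=a(x-a+H)^2/(2-\rho)^2$, with $x-a+H\ge a/2$. The same bounds give $(\log\Pi)_{aa}\le(-1+\frac49+\frac13+\frac1{72})a^{-2}<0$. ∎

### EC.1.4. Proof of Proposition 2

For an inner firm with gaps $a$ and $b$, (EC.1) gives
$$\frac{\partial\log\Pi_i}{\partial x_i}=\frac1b-\frac1a+\frac{z'-z}{2(H+H')}+\frac{(3+e^2)/a^2-(3+e'^2)/b^2}{K+K'}.$$
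Let $\bar e=(er+e')/(1+r)$. Then $K+K'=\sigma_i(3+\bar e)/2$ and $P_i=Qab$. Multiplying by $2ab(K+K')$ yields
$$(3+2e^2-\bar e)r-(3+2e'^2-\bar e)/r-(z-z')/Q=(r+1/r)F_i.$$

Next, (1) implies
$$\eta_j=\frac{1+\rho_j}2+\frac{\rho_j\eta_{j-1}}{r_j}\quad(j\ge2),\qquad 1+z_j=e_j(4\eta_j-1)\quad(j\ge1).\tag{EC.2}$$
For firm 1, (EC.1) gives
$$d_1\frac{\partial\log\Pi_1}{\partial x_1}=\frac{1+z'/2}{h+\eta'}-\frac{3-e'+2e'^2}{3+e'}.$$
The right side decreases in $h$. Eliminating $\eta'$ by (EC.2) shows that it vanishes at $h=\chi$. ∎

## EC.2. Auxiliary Facts

For $j\ge1$ we have $\eta_j>1/2$, $w_j>1$ and $\eta_j\le2w_j/3$. Hence $z_j>0$ for $j\ge2$. Also $E(e,r)\le r/(1+r)$.

For an inner firm with gaps $a$ and $b$,
$$\Pi_i=Q^2ab(a+b),\qquad Q=\frac{\bar w}{kk'},\qquad \bar w=\frac{k'w+krw'}{k'+kr}.\tag{EC.3}$$
Moreover $M\ge\frac{11}4+\min\{e,e'\}^2$, so $M\ge2.86$ when $e,e'\ge0.333$.

Put $\varepsilon=er$ and
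$$G=3(1-r^2)-(1-r)(\varepsilon+e')+2e'^2-2\varepsilon^2,\qquad T=3+3r+\varepsilon+e'.$$
Rearranging (3) gives
$$F_i/\lambda=z'-z-\frac{2G}T\Big(\frac\eta r+\eta'\Big).\tag{EC.4}$$

For firm 2 and $n\ge4$, we have $\varepsilon=0$, $z=-1$ and $4\eta=3+2h$. If $G\le0$, then $F_2>0$. Otherwise, by (EC.2), $F_2$ has the sign of $\Gamma-V$, where
$$\Gamma(r,e')=\frac{2T}G-\frac1{e'},\qquad V=\frac{1+(3+2h)/r}{1+z'}.$$
The set of $r>0$ with $G>0$ is an interval containing $(0,1]$. On it, $\Gamma$ increases and $V$ decreases in $r$.

After clearing denominators, each of the following is a polynomial inequality of degree at most three in $x\in(0,1)$:
$$(1-x)^2\Big(1-\frac{0.15}x\Big)\le\frac14,\quad \Big(7-\frac3x\Big)(1-x)^2\le\frac13,\quad 20x-3-9x^2\le2.1(3-x+2x^2),\tag{EC.5}$$
$$\Gamma(\tfrac23,x)<3.9,\quad \Gamma(0.7,x)<4.2,\quad \Gamma(0.72,x)<4.5,\quad \Gamma(0.75,x)<4.95.\tag{EC.6}$$
The four maxima in (EC.6) are about $3.50$, $3.96$, $4.29$ and $4.89$. Similarly, $\Gamma(0.78,x)>5.4$ on $[0.36,0.477]$.

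By (EC.5), $\chi(e,w)\le0.525+w/34$. If $e\ge3/7$, then $(7e-3)(5e-7)\le0$, which gives $\chi\ge1/3$. On $[3/7,0.55]\times[1.375,1.906]$, the numerator of $\chi$ has $e$-derivative in $(10,22.5)$. The denominator is at least $11.5$ and has derivative in $(0,4.8]$. So on this rectangle
$$0<\chi_e<2,\qquad 0\le\chi_w\le1/34.\tag{EC.7}$$

## EC.3. Proofs for Sections 4 and 5

### EC.3.1. Proof of Proposition 3

Minimizing over $e'$ gives, for any $c$,
$$G-cT\ge\Big[3(1+r)(1-r-c)-\frac{(1+c-r)^2}8\Big]-\varepsilon(2\varepsilon+1+c-r).$$
The bracket is concave in $r$. For $c=0.3$ it is positive at $r=0$ and $r=2/3$, and $2\varepsilon+1.3-r\le T/2$. For $c=0.2$ it exceeds $0.4(2-r)$ at both points. Thus, for $r\le2/3$,
$$G/T\ge0.3-\varepsilon/2,\qquad\text{and}\qquad G/T\ge0.2\ \text{ if }\varepsilon\le0.4.\tag{EC.8}$$

**Step 1: All $w_j$ are at most $5/2$.** Let $W$ be the largest $w_j$ in the profile and its reflection. We may assume it occurs in the profile. If $j=1$, then $W\le\frac98+\frac34(0.525+W/34)$, so $W<2$.

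Otherwise consider firm $j$ and put $X=\eta/r$. By (EC.2),
$$W=(2-\rho_j)\Big(\frac{1+\rho_j}2+\rho_jX\Big),$$
which increases in $\rho_j\le1/2$. If $r\ge2/3$, then $\rho_j\le1/3$ and $X\le W$. So $W\le\frac{10}9+\frac59W$, that is, $W\le5/2$.

Now let $r<2/3$. Since $1+z=e(4\eta-1)\ge2\varepsilon X$, (EC.4) and (EC.8) give
$$(0.6+\varepsilon)X\le(1+z'-0.6\eta')+\varepsilon\eta'.$$
The term in parentheses on the right is negative if $e'=0$. Otherwise it equals $(1+z')(1-0.15/e')-0.15$, which is at most $0.7+(W-1)/4$ by (EC.5). Hence $X\le\max\{\frac34+\frac5{12}W,\frac23W\}$. Since $W\le\frac98+\frac34X$, we obtain $W\le27/11<5/2$.

It follows that $h,h'\le0.6$ and $w_1\le1.575$.

**Step 2: The ratios $r_3,\dots,r_{n-1}$ and $1/r_2,\dots,1/r_{n-2}$ exceed $2/3$.** By reflection, assume the smallest is $r=r_i$ with $i\ge3$, and suppose $r\le2/3$. Then $r_{i-1}\le1/r$, so $e\le1/(1+r)$ and $\varepsilon\le0.4$. As $z>0$, (EC.4) and (EC.8) give $z'\ge0.3+0.4\eta'$. Thus $e'>0$, and (EC.2) yields
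$$z'-0.1(1+z')/e'\ge0.4.$$
But $z'\le\frac32(1-e')^2$ by Step 1. The left side is therefore at most $z'(1-0.15/e')\le3/8$, a contradiction.

**Step 3: The profile lies in $\mathcal B(2/3,3/2)$.** For firm 2, Step 2 gives $e'\le3/5$. If $r_2\ge1$, then $0<G\le2e'^2$ and $\Gamma\ge6/e'^2-1/e'\ge15>V$, which is impossible. So $r_2<1$. The first argument of $\chi$ is then at least $E(0,1)=3/7$, and $h\ge1/3$.

For $n\ge5$, firm 2 has $e'\ge E(0,2/3)=1/3$, so $z'\le2/3$. For $n=4$ it has $z'\le0.575$. If $r_2\le2/3$, then $V\ge3.9>\Gamma$, which is again impossible. The same holds for the reflection.

**Step 4: Shrinking the box.** On $\mathcal B(\underline r,R)$, the table gives bounds $e_j\in[\alpha,e_+]$ and $z_j\in[z_-,z_+]$ for $2\le j\le n-2$, with $e_j\ge e_-$ when $j\ge3$. It also gives $w_j\in[w_-,w_+]$ for $1\le j\le n-2$.

| $\underline r$ | $R$ | $\alpha$ | $e_-$ | $e_+$ | $w_-$ | $w_+$ | $z_-$ | $z_+$ |
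|---|---|---|---|---|---|---|---|---|
| 2/3 | 1.50 | .333 | .357 | .573 | 1.263 | 2.158 | .047 | .479 |
| .70 | 1.32 | .344 | .387 | .539 | 1.318 | 1.934 | .067 | .351 |
| .72 | 1.20 | .350 | .411 | .514 | 1.368 | 1.906 | .086 | .315 |
| .72 | 1.16 | .350 | .419 | .505 | 1.375 | 1.906 | .091 | .306 |

These bounds follow by induction from (2), starting with $e_2\le3/7$ and $w_1\in[1.375,1.575]$, because each row satisfies
$$\alpha\le E(0,\underline r),\qquad e_-\le E(\alpha,1/R),\qquad E(e_+,R)\le e_+,$$
$$w_-\le\Phi(e_+,w_-),\qquad \max\{\Phi(\alpha,1.575),\Phi(e_-,w_+)\}\le w_+,$$
$$z_-\le(1-e_+)^2(w_--1),\qquad \max\{0.575(1-\alpha)^2,(1-e_-)^2(w_+-1)\}\le z_+.$$

For $3\le i\le n-2$, (EC.3) gives $\lambda\le\Lambda:=(3+e_+)^2/(8w_-)$. So $F_i=0$ implies
$$2.86\,|\tanh t_i|\le e_+^2-\alpha^2+\Lambda(z_+-z_-).$$
In the first three rows this bounds $|\tanh t_i|$ by $0.267$, $0.179$ and $0.140$. Each bound is less than $\tanh\log R$ for the next row.

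For firm 2, the first row gives $V>4.2$ if $r_2\le0.7$, and the second gives $V>4.5$ if $r_2\le0.72$. Both cases are excluded by (EC.6). A stationary profile in one box therefore lies in the next. ∎

### EC.3.2. Proof of Proposition 4

We use diagonal dominance, a standard route to univalence (cf. Gale and Nikaidô 1965). Join two distinct stationary profiles by a segment in the coordinates $(h,t_2,\dots,t_{n-1},h')$. The last row of the table holds along it. Let a dot denote differentiation along the segment, scaled so that
$$\max\{|\dot h|/0.6,\ |\dot h'|/0.6,\ |\dot t_2|,\dots,|\dot t_{n-1}|\}=1.$$

Since $\dot e_j=e_j(1-e_j)\big(\dot t_j+\dot e_{j-1}/(3+e_{j-1})\big)$, induction gives $|\dot e_j|\le0.271$ for all $j$. Next, $|\Phi_e|=e/4+w(3/e^2-1-2e)/8$. Therefore
$$|\dot w_1|\le0.45,\qquad |\dot w_2|\le\frac{4.58}4+0.506|\dot w_1|,\qquad |\dot w_j|\le3.74(0.271)+0.345|\dot w_{j-1}|$$
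for $3\le j\le n-2$. Hence $|\dot w_j|\le1.55$ for $j\le n-2$. For $2\le j\le n-2$ it follows that $(1-e_j)^2|\dot w_{j-1}|\le0.524$ and $|\dot z_j|\le0.81$.

After reflecting the profiles or reversing the segment, one of three cases holds.

**Case 1: $\dot h=0.6$.** The arguments of $\chi$ lie in the rectangle of (EC.7). So $|\dot\chi|\le2(0.271)+1.55/34<0.6$, and $h-\chi$ strictly increases.

**Case 2: $\dot t_2=1$.** Here $0<G\le1.82$, $T\ge5.51$, $\dot T>0$ and
$$\dot G=-r(6r-e')+(4e'-1+r)\dot e'\le-2.19.$$
Thus $\dot\Gamma\ge2(5.51)(2.19)/1.82^2-0.271/0.35^2>5$. The numerator of $V$ decreases and $V\le6.27$, so $\dot V\le6.27(0.81)/1.091<4.7$. Hence $\Gamma-V$ strictly increases.

**Case 3: $\dot t_i=1$ for some $3\le i\le n-2$.** We have $\lambda\le1.117$ and $|\tanh t|\le0.148$. Differentiating (3),
$$\dot F_i=M(1-\tanh^2t)+\dot M\tanh t+(2e\dot e-\lambda\dot z)-(2e'\dot e'-\lambda\dot z')-\dot\lambda(z-z').$$
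The first term exceeds $2.79$. The second is at most $0.06$ in absolute value, since $|\dot M|\le2(0.55)(0.271)+|e-e'|/4\le0.34$.

Because $2e+2\lambda(1-e)(w_+-1)\le2.03$, each of the next two terms is at most $2.03(0.271)+1.117(0.524)<1.14$ in absolute value.

For the last term, write $\lambda=kk'/(\bar w(r+1/r))$. Both $|\dot k/k|$ and $|\dot k'/k'|$ are at most $0.081$, and $|\dot{\bar w}|\le1.55+0.531(1.162)/4\le1.705$. So $|\dot\lambda/\lambda|\le0.162+0.148+1.24=1.55$, and $|\dot\lambda(z-z')|<0.38$. Altogether $\dot F_i>2.79-2.72>0$.

In each case a function that vanishes at both ends of the segment is strictly increasing, a contradiction. ∎

### EC.3.3. Proof of Proposition 5

Consider symmetric profiles, so that $h'=h$ and $r_{n+1-i}=1/r_i$. The free coordinates are $h$ and $r_i$ for $2\le i\le n/2$. Since $F_{n+1-i}=-F_i$, it suffices to solve the corresponding conditions. Restrict the free coordinates to
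$$h\in[0.44,0.47],\quad r_2\in[0.75,0.78],\quad r_3\in[1,1.06],\quad r_4\in[1,1.05],\quad r_i\in[1/1.02,1.02]\ \ (i\ge5).$$
Then $w_1\in[1.455,1.4775]$, and induction in (2) gives the following bounds. Gaps in the last row have $r_j\in[1/1.06,1]$.

| Gap $j$ | $e_j$ | $w_j$ | $z_j$ |
|---|---|---|---|
| $2$ | [.360, .370] | [1.765, 1.815] | [.180, .196] |
| $3$, if $n\ge5$ | [.456, .472] | [1.549, 1.608] | [.213, .242] |
| $4$, if $n\ge7$ | [.463, .477] | [1.482, 1.532] | [.150, .176] |
| $5,\dots,n-4$ | [.458, .470] | [1.481, 1.524] | [.135, .157] |
| other inner gaps | [.448, .466] | [1.481, 1.572] | [.137, .186] |

By (EC.3), firms $3,\dots,n-2$ have $Q\ge0.49$ and $\lambda\le1.021$.

**Step 1: A stationary profile.** The Poincaré–Miranda theorem (see Kulpa 1997) says that a continuous map from a box in $\mathbb R^N$ to $\mathbb R^N$ has a zero if each component is nonpositive on the corresponding lower face and nonnegative on the upper face. We apply it to $(h-\chi,F_2,\dots,F_{\lfloor n/2\rfloor})$. For $i\ge3$, write $F_i=M\tanh t-\Xi$, where $\Xi=e'^2-e^2+\lambda(z-z')$.

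- *Coordinate $h$.* We have $e_{n-1}\in[0.518,0.537]$ and $w_{n-2}\in[1.481,1.815]$. By (EC.7), $\chi\in[0.443,0.469]$.
- *Coordinate $r_2$.* On the lower face, $V>4.95>\Gamma$. On the upper face, $V<5.4<\Gamma$.
- *Coordinate $r_3$.* We have $\Xi\ge0.448^2-0.37^2-1.021(0.062)>0$ and $\Xi\le0.161$. On the upper face, $M\tanh t\ge0.166$.
- *Coordinate $r_4$.* The primed data come from the third or fourth row. On the lower face, $\lambda\ge0.92$, so $\Xi\ge0.458^2-0.472^2+0.92(0.037)>0$. On the upper face, $\Xi\le0.129$ and $M\tanh t\ge0.139$.
- *Coordinate $r_i$, $i\ge5$.* The unprimed data come from the third or fourth row, and the primed data from the fourth. So $|\Xi|\le0.054$, while $M|\tanh t|\ge0.056$ on both faces.

The box therefore contains a stationary profile.

**Step 2: The gaps do not drift.** Let $S=\sum_{i=5}^{n-4}|t_i|$, which is zero unless $n\ge10$. For $r=1$, the recursion (2) has the fixed point $(e_*,3/2)$ with $e_*=2\sqrt3-3$. Put $u_j=|e_j-e_*|$ and $v_j=|w_j-3/2|$. The table and the mean value theorem give $u_4\le0.013$, $v_3\le0.108$ and, for $j\le n-4$,
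$$u_j\le|t_j|/4+0.073u_{j-1}\quad(j\ge5),\qquad v_j\le2.44u_j+0.278v_{j-1}\quad(j\ge4).\tag{EC.9}$$

For $5\le i\le n-4$ we have $M\ge2.94$. The condition $F_i=0$ reads
$$M\tanh t_i=f(e_{i-1},w_{i-2})-f(e_{n-i},w_{n-i-1}),\qquad f(e,w)=\lambda(1-e)^2(w-1)-e^2.$$
Compare both values with $f(e_*,3/2)$, changing $w$ first. This gives
$$2.93|t_i|\le1.49(u_{i-1}+u_{n-i})+0.3(v_{i-2}+v_{n-i-1}).\tag{EC.10}$$
Let $A=\sum_{j=4}^{n-5}u_j$ and $B=\sum_{j=3}^{n-6}v_j$. Summing (EC.9) and (EC.10) yields
$$0.927A\le0.013+S/4,\qquad 0.722B\le0.108+2.44A,\qquad 2.93S\le2.98A+0.6B.$$
Hence $2.93S\le1.351S+0.16$, and $S\le0.102$. By symmetry, any two of $d_4,\dots,d_{n-4}$ differ by a factor of at most $\exp(S/2)\le1.053$. Every inner gap thus satisfies
$$0.712\le0.75/1.053\le d_j/d_1\le0.78(1.06)(1.05)(1.053)\le0.915.\qquad∎$$

### EC.3.4. Proof of Proposition 6

Lemma 2 and stationarity exclude moves that preserve the order of the firms. A move to an occupied point earns zero. It remains to consider jumps, in which a firm is removed and then inserted into another gap or a hinterland. Removal changes at most one of the outer summaries at the target.

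Write $(H,K)\preceq(\bar H,\bar K)$ if $H\le\bar H$ and $K\ge\bar K$. The map $\mathcal T_a$ and the profit are increasing for this order. By (EC.1), $\mathcal T_a(H,K)$ also increases in $a$ when $HK\le3$. Replacing $K$ by zero gives two bounds. In a gap of length $d$ whose outer summaries have first entries $H^\circ$ and $H^\bullet$,
$$\Pi\le\frac d9\Big(\frac{3d}4+\frac{H^\circ+H^\bullet}2\Big)^2.\tag{EC.11}$$
In a hinterland of length $x$,
$$\Pi\le\max_{0<a\le x}\frac{4a}9\Big(x-\frac a4+\frac{H^\circ}2\Big)^2=\frac{4x}9\Big(\frac{3x}4+\frac{H^\circ}2\Big)^2.\tag{EC.12}$$
All profits are homogeneous of degree three in lengths, so we take $d_1=1$.

If $n=3$, every firm has $\Pi_i\ge(13/18)^2>0.5$. A jump into a gap has $H^\circ+H^\bullet=5/3$, and a jump into a hinterland has $H^\circ\le5/3$. Either earns less than $0.28$.

Now let $n\ge4$. By induction, $(H_j,K_j)\preceq(1,1.5)$ for all $j\ge1$.

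**Case 1: Firm 1 or 2 jumps.** For firm 1 we have $k'\le1.769$ and $w'\ge\Phi(0.537,1.481)>1.35$. Thus
$$P_1=(h+\eta')/k'>0.68.\tag{EC.13}$$
For firm 2, $Q\ge\min\{\eta/k',\eta'/k\}>0.557$. Hence $\Pi_1,\Pi_2>0.4$.

After removal, every summary has first entry at most $\frac34(1.78)+\frac12(0.47)=1.57$. By (EC.11) and (EC.12), the jump earns at most $0.396$ in an inner gap, $0.349$ in an end gap and $0.271$ in a hinterland. Firms $n-1$ and $n$ are covered by symmetry.

In the remaining cases, $3\le i\le n-2$. Let $s=(d_{i-1}+d_i)/2\ge0.712$. The two gaps differ by a factor of at most $1.06$, so (EC.3) gives
$$\Pi_i\ge0.479s^3>0.172.$$
For $i=3$, the table in EC.3.3 gives $Q>0.55$, and so $\Pi_3>0.25$.

**Case 2: Firm $i$ jumps into an inner gap.** Measure lengths in units of $s$. Every inner gap has length at most $(2.12/2.06)(1.05)(1.053)<1.14$, and unchanged summaries with positive index are $\preceq(1.41,1.06)$. The summary across the merged gap is
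$$\preceq\mathcal T_2(1.41,1.06)\preceq(1.585,0.878).$$
This last bound is preserved by $\mathcal T_a$ for $a\le1.14$. We may therefore replace both outer summaries at the target by $(1.585,0.878)$.

By Lemma 2 and symmetry, the best position in a gap of length $d$ is then its midpoint. It earns $dH^2/(2-\rho)^2$, with $H$ and $\rho$ taken from $\mathcal T_{d/2}(1.585,0.878)$. This increases in $d$ by (EC.1), and at $d=1.14$ it is less than $0.476<0.479$.

**Case 3: Firm $i$ jumps into an end gap or a hinterland.** Return to the unit $d_1=1$. By symmetry, the target is on the left.

If $i=3$, the new right summary of firm 2 is $\preceq\mathcal T_{1.61}(1,1.5)\preceq(1.22,1.1)$. If $i\ge4$, the summary across the merged gap is $\preceq\mathcal T_{1.83}(1,1.5)\preceq(1.32,0.97)$, and gaps of length at most one preserve this bound. The right summary of firm 2 is then $\preceq\mathcal T_{0.78}(1.32,0.97)\preceq(1.02,2)$.

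Let $\Pi(b)$ be the profit in gap 1 at distance $b$ from firm 2, computed with the outer summary $(0.47,0)$ on the left and the above bound on the right. Direct evaluation gives the following values.

| Jumping firm | Right bound | $b$ | $\Pi(b)$ | $\lvert\partial_b\log\Pi\rvert$ |
|---|---|---|---|---|
| $i=3$ | $(1.22,1.1)$ | $0.45$ | $<0.216$ | $<0.02$ |
| $i\ge4$ | $(1.02,2)$ | $0.43$ | $<0.168$ | $<0.01$ |

By Lemma 2, $\log\Pi$ lies below its tangent. Throughout the gap, $\Pi<0.25$ in the first case and $\Pi<0.17$ in the second.

In both cases the new right summary of firm 1 has first entry at most $1.06$. By (EC.12), a jump into the hinterland earns less than $0.163$. No jump is profitable. ∎

### EC.3.5. Proof of Theorem 2

Multiply each inequality in (EC.9) and (EC.10) by $\mu^{m(\cdot)}$, evaluated at the index on its left side, and sum as before. Within each inequality, the value of $m$ at any index differs from that on the left by at most two. Each coefficient therefore grows by a factor of at most $\mu^2$. At $\mu=1$ the estimate closes with the strict inequality $1.351<2.93$, so it also closes for some $\mu>1$ independent of $n$.

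With $\theta=1/\mu$, the quantities $|t_j|$, $u_j$ and $v_j$ are thus $O(\theta^{m(j)})$. The boundedly many indices near the ends are absorbed in the constant. Summing the $t_j$ toward the center gives the bound on $d_j/\bar d$. Since the gaps and hinterlands have total length one, $1/\bar d=n+O(1)$.

At the fixed point $k^2=3$, so (EC.3) gives $Q=\frac12+O(\theta^{m(i)})$. The price bound follows from $p_i=2Qd_{i-1}d_i$. By (EC.13) and Proposition 5, $p_1>1.36d_1^2>1.6\bar d^{\,2}$.

Finally, the market of firm $i$ extends a signed distance $\frac12\bar d\,(1+O(\theta^{m(i)}))$ on each side of $x_i$. Total transport cost is therefore $(n+O(1))\bar d^{\,3}/12=(1+O(1/n))/(12n^2)$. ∎
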